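\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand\bR{\mathbb{R}}
\newcommand\bB{\mathbb{B}}
\newcommand\bL{\mathbb{L}}
\newcommand\bH{\mathbb{H}}
\newcommand\sL{\mathscr{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\cR{\mathcal{R}}
\newcommand\nb{\mathsf{b}}
\newcommand\nc{\mathsf{c}}
\newcommand\nh{\mathsf{h}}
\newcommand\nk{\mathsf{k}}
\newcommand\nA{\mathsf{A}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Exact range of solvability]{The exact range of solvability for divergence form equations with quadratically degenerate coefficients}
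\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J70, 35K65, 35B45, 35R05}
\keywords{Degenerate equations, weighted Sobolev spaces, measurable coefficients, positive supersolutions}

\begin{abstract}
We consider divergence form parabolic equations in $\{x_d>0\}$ with leading coefficients $x_d^2a_{ij}$. The $a_{ij}$ have small partial mean oscillations on small scales only, and the lower-order coefficients are just bounded and measurable. We give a necessary and sufficient condition for well-posedness in weighted mixed-norm Sobolev spaces. This extends a theorem of Dong and Ryu to the whole range of parameters and removes its ratio condition. For coefficients that are nearly independent of the tangential variables, we reduce the condition to one space dimension. In particular, we find the optimal range of weights when $a_{dd}$ is merely measurable in $x_d$; it can be strictly smaller than the range for constant coefficients. Elliptic equations are also treated.
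\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the solvability, in weighted mixed-norm Sobolev spaces, of the equation
\begin{equation}\label{main}
\sL u+\lambda c_0u=D_iF_i+f\quad\text{in }\Omega_T:=(-\infty,T)\times\bR^d_+,
\end{equation}
and of its elliptic counterpart. Here $d\ge1$, $T\in(-\infty,\infty]$, $\lambda\in\bR$, and
\[
\sL u:=a_0u_t-x_d^2D_i(a_{ij}D_ju)+x_db_iD_iu+x_dD_i(\hat b_iu)+cu .
\]
The coefficients are real measurable functions on $\Omega_\infty$ with
\begin{gather}
a_{ij}\xi_i\xi_j\ge\nu|\xi|^2,\qquad |a_{ij}|\le\nu^{-1},\label{ell}\\
|b_i|,|\hat b_i|,|c|\le K,\qquad K^{-1}\le a_0,c_0\le K.\label{bd}
\end{gather}
We take $a_0=a_0(x_d)$. The case $a_0=a_0(t)$ is included, since one can then divide by $a_0$.

Operators of this type include the Euler and Black--Scholes operators and the linearization of the Loewner--Nirenberg equation. No boundary condition is prescribed. Its role is played by the weight $x_d^{\theta-1}$ in the space $L_p(\bR^d_+,x_d^{\theta-1}dx)$, and the basic question is which pairs $(\lambda,\theta)$ are admissible.

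The closest earlier result is due to Dong and Ryu \cite[Theorem 2.6]{DR1}. They assume that $a_{ij}$ and $c_0$ have small partial mean oscillations on all balls $B_\rho(x)$ with $\rho\le\rho_0x_d$, where $\rho_0$ is close to $1$. They prove well-posedness in two regimes. In the first, $\theta$ is arbitrary and $\lambda$ is large. In the second, every $\lambda\ge0$ is allowed, at the price of three more hypotheses: the lower-order coefficients have small oscillations, the frozen $a_{dd}$ is a constant or a function of $t$, and the frozen coefficients obey the ratio condition
\begin{equation}\label{ratio}
(b_d,\hat b_d,c)=a_{dd}\,(n_b,n_{\hat b},n_c)
\end{equation}
with fixed numbers $n_b,n_{\hat b},n_c$. The weight is then restricted to $\alpha p<\theta<\beta p$, where $\alpha<\beta$ are the roots of $z^2+(1+n_b+n_{\hat b})z-n_c$. In \cite{DR2} they treat nondivergence form equations, again under a ratio condition, and show that this range cannot be enlarged when $\lambda=0$.

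Our aim is a criterion that is both necessary and sufficient. We assume only that $a_{ij}$ has small partial mean oscillations on small scales, and we prove the following.
\begin{itemize}
\item There is a finite threshold $\Lambda(p,\theta)$, defined through positive supersolutions, such that \eqref{main} is well posed if and only if $\lambda>\Lambda(p,\theta)$. It depends neither on the exponent nor on the weight in time (Theorem \ref{T1}).
\item When the coefficients other than $(a_{ij})_{i,j<d}$ are nearly independent of $x'$, the question reduces to one space dimension (Theorems \ref{T2} and \ref{T3}). This gives optimal algebraic conditions on $\theta$ without \eqref{ratio} (Theorem \ref{T4}).
\item Under \eqref{ratio}, the range $(\alpha p,\beta p)$ remains valid for all $a_{dd}$ measurable in $x_d$ exactly when $n_c+(1+n_b)n_{\hat b}\ge0$. In the opposite case we compute the optimal range (Corollary \ref{C}).
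\end{itemize}

The results are stated in Section \ref{S2}. In Section \ref{S3} we regard $\sL$ as a uniformly parabolic operator on hyperbolic space, and we characterize the exponential decay of its solutions by supersolutions. Section \ref{S4} deals with one-dimensional operators and compares them with $\sL$. The comparison is made in $L_1$ and $L_\infty$, where it is enough to follow the solution with initial value $1$. In Section \ref{S5} we show that exponential decay is equivalent to well-posedness and prove the parabolic theorems. Section \ref{S6} concerns elliptic equations, and the appendix contains a weighted estimate for nondegenerate equations.

We mention some related work and the origin of our tools. The weighted spaces used here were studied systematically by Krylov \cite{Kr99}. Han and Xie \cite{HX} consider H\"older regularity for elliptic equations with varying characteristic exponents. Kim and Ryu \cite{KR} treat, for large $\lambda$, elliptic equations that degenerate in the normal direction only. Weaker degeneracy is studied in \cite{DPT}. Seo \cite{Seo} used superharmonic functions to find admissible weights in rough domains. Thresholds defined by supersolutions are familiar as generalized principal eigenvalues \cite{BNV,BNR}. Our criterion rests on Schur's test, its converse due to Gagliardo \cite{Ga}, and an argument of Datko \cite{Da}. Lemma \ref{L43} is in the spirit of the $p$-independence of spectra \cite{St}. Lemma \ref{L44} is a form of exponential dichotomy \cite{Co}, and Lemma \ref{L45} resembles a known property of planar positive switched systems \cite{GSM}. Positivity is essential throughout, so we say nothing about systems.

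As for notation, $x=(x',x_d)$, $p'=p/(p-1)$, and $\fint$ is an average. Repeated indices are summed, and $N$ is a constant that may change from line to line. The hyperbolic distance in $\bR^d_+$ is $\dist$, and $o=(0,1)$. The hyperbolic ball $\bB_R(x)$ is the Euclidean ball with center $(x',x_d\cosh R)$ and radius $x_d\sinh R$. In particular,
\begin{equation}\label{ball}
\bB_R(x)\subset\{y:\ |y'-x'|<x_de^R,\ |\log(y_d/x_d)|<R\}.
\end{equation}

\section{Main results}\label{S2}

\subsection{Function spaces}
For $p,q\in(1,\infty)$ and $\theta\in\bR$, put
\[
L_{p,\theta}=L_p(\bR^d_+,x_d^{\theta-1}dx),\qquad H^1_{p,\theta}=\{u:\ u,x_dDu\in L_{p,\theta}\},\qquad \sigma:=\theta/p .
\]
For a Muckenhoupt weight $\omega\in A_q(\bR)$, put
\[
\bL_{q,p,\theta,\omega}(T)=L_q((-\infty,T),\omega\,dt;L_{p,\theta}),\quad
\bH^1_{q,p,\theta,\omega}(T)=L_q((-\infty,T),\omega\,dt;H^1_{p,\theta}).
\]
Equations and inequalities are understood in the sense of distributions. Mollifying first in $t$ and then in $x$, with cutoffs, one sees that a solution in $\bH^1_{q,p,\theta,\omega}(T)$ with data as below belongs to the space $\mathcal H^1_{q,p,\theta,\omega}(T)$ of \cite{DR1}.

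\begin{definition}
Equation \eqref{main} is \emph{well posed}, with constant $N_0$, if for every $T\in(-\infty,\infty]$ and all $x_d^{-1}F,f\in\bL_{q,p,\theta,\omega}(T)$ it has a unique solution $u\in\bH^1_{q,p,\theta,\omega}(T)$, and
$\|u\|+\|x_dDu\|\le N_0(\|x_d^{-1}F\|+\|f\|)$ in the norm of $\bL_{q,p,\theta,\omega}(T)$.
\end{definition}

\subsection{Parabolic equations}
In the next assumption $\rho_0\in(0,1)$ may be arbitrarily small.

\begin{assumption}[$\rho_0,\gamma_0$]\label{A}
For every $(t_0,x_0)\in\Omega_\infty$ and $\rho\in(0,\rho_0]$ there is a matrix $[a_{ij}]=[a_{ij}](t,x_d)$ satisfying \eqref{ell} such that
\[
\fint_{t_0-\rho^2}^{t_0}\fint_{B_{\rho x_{0d}}(x_0)}|a_{ij}-[a_{ij}]|\,dx\,dt\le\gamma_0 .
\]
Either all the functions $[a_{dd}]$ depend only on $x_d$, or $a_0\equiv1$ and they all depend only on $t$.
\end{assumption}

Some hypothesis of this kind is needed for gradient estimates, even when $d=1$; see \cite{DL}. Let $\sL^*$ be the formal adjoint of $\sL$ with respect to $dx\,dt$.

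\begin{definition}
Let $\delta>0$. Two positive locally bounded functions $h,k$ on $\Omega_\infty$ with $Dh,Dk\in L_{2,\mathrm{loc}}$ form a \emph{$\delta$-barrier pair} for $\lambda$ if
\[
(\sL+\lambda c_0)h\ge\delta\,(x_d^{1-\theta}k)^{1/(p-1)},\qquad(\sL^*+\lambda c_0)k\ge\delta\,x_d^{\theta-1}h^{p-1}.
\]
We let $\Lambda(p,\theta)$ be the infimum of all $\lambda$ that have a $\delta$-barrier pair for some $\delta>0$.
\end{definition}

No growth condition is imposed on $h$ and $k$. For constant coefficients, the natural candidates are $h=x_d^{-\sigma}$ and $k=x_d^{\sigma-1}$.

\begin{theorem}\label{T1}
Let $p,q\in(1,\infty)$ and $[\omega]_{A_q}\le K_0$. There is $\gamma_0=\gamma_0(d,p,q,\nu,K,K_0)>0$ such that, if Assumption \ref{A} $(\rho_0,\gamma_0)$ holds for some $\rho_0$, the following is true for every $\theta\in\bR$.

$(i)$ The number $\Lambda(p,\theta)$ is finite, and for $\lambda\in\bR$
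\[
\text{\eqref{main} is well posed}\iff\lambda\text{ has a barrier pair}\iff\lambda>\Lambda(p,\theta).
\]

$(ii)$ If $\lambda_1$ has a $\delta$-barrier pair, then for all $\lambda\ge\lambda_1$ and all $T$ the solution satisfies
\begin{equation}\label{est}
(1+\sqrt{|\lambda|})\|u\|+\|x_dDu\|\le N\Big(\|x_d^{-1}F\|+\frac{\|f\|}{1+\sqrt{|\lambda|}}\Big)
\end{equation}
in the norm of $\bL_{q,p,\theta,\omega}(T)$, with $N=N(d,p,q,\theta,\nu,K,K_0,\rho_0,\lambda_1,\delta)$. There is always such a pair with $\lambda_1$ and $\delta$ depending only on $d,p,\theta,\nu,K$.

$(iii)$ For each $\lambda$, the set $\{(1/p,\theta/p):\lambda>\Lambda(p,\theta)\}$ is open and convex. In particular, the admissible $\theta$ form an open interval, possibly empty.
\end{theorem}

For the rest of this subsection the hypotheses of Theorem \ref{T1} are in force. We fix $\lambda$ and a bound $K_1$, and we put
\[
\mathbf n=(a_{id},a_{di},b_i,\hat b_i,c+\lambda c_0)_{1\le i\le d}.
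\]
The block $(a_{ij})_{i,j<d}$ is not part of $\mathbf n$.

\begin{definition}
A \emph{model} is a collection $\mathbf n^\circ=(a^\circ_{id},a^\circ_{di},b^\circ_i,\hat b^\circ_i,c^\circ)$ of measurable functions of $(t,x_d)$, bounded by $K_1$, with $\nu\le a^\circ_{dd}\le\nu^{-1}$. It is \emph{$(R,\gamma)$-close} at $(t_0,x_0)$ if
\[
\fint_{t_0-R}^{t_0+R}\fint_{\bB_R(x_0)}|\mathbf n-\mathbf n^\circ|\,dx\,dt\le\gamma .
\]
An \emph{$M$-barrier} of the model is a function $h(t,x_d)$ with $D_dh\in L_{2,\mathrm{loc}}$, $0\le h\le Mx_d^{-\sigma}$, and
\[
\sL^\circ h:=a_0h_t-x_d^2D_d(a^\circ_{dd}D_dh)+x_db_d^\circ D_dh+x_dD_d(\hat b^\circ_dh)+c^\circ h\ge x_d^{-\sigma}.
\]
\end{definition}

Below, $R,\gamma$, and $N$ may depend on $d,p,q,\theta,\nu,K,K_0,K_1,\lambda$ and on the indicated quantities; $N$ may also depend on $\rho_0$.

\begin{theorem}\label{T2}
$(i)$ For every $M$ there are $R,\gamma>0$ with the following property. If at each point of $\Omega_\infty$ some model with an $M$-barrier is $(R,\gamma)$-close, then $\lambda>\Lambda(p,\theta)$. Moreover, \eqref{est} holds with $N=N(M)$ for this and all larger values of $\lambda$.

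$(ii)$ Conversely, if \eqref{main} is well posed with constant $N_0$, there are $R,\gamma>0$, depending on $N_0$, with the following property. A model has a barrier whenever, for each $(t_0,x_{0d})$, it is $(R,\gamma)$-close at $(t_0,x_0',x_{0d})$ for some $x_0'$.
\end{theorem}

\begin{theorem}\label{T3}
Suppose that $\mathbf n$ does not depend on $x'$, and take $\mathbf n^\circ=\mathbf n$. Then \eqref{main} is well posed if and only if this model has a barrier. In two cases the condition can be written out.

$(i)$ If $a_0\equiv1$ and $a_{dd},b_d,\hat b_d,c,c_0$ depend only on $t$, it reads
\[
\liminf_{\tau\to\infty}\ \inf_{s}\fint_s^{s+\tau}\big(c+\lambda c_0-a_{dd}\sigma^2-(a_{dd}+b_d+\hat b_d)\sigma\big)\,dt>0 .
\]

$(ii)$ If $a_{dd},b_d,\hat b_d,c,c_0$ depend only on $x_d$, it says that the ordinary differential equation $\sL^\circ\phi=0$ has positive solutions $\phi_\pm$ such that, for some $M$ and all $0<x<y$,
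\begin{equation}\label{dich}
\frac{x^\sigma\phi_+(x)}{y^\sigma\phi_+(y)}\le M\Big(\frac xy\Big)^{1/M},\qquad
\frac{y^\sigma\phi_-(y)}{x^\sigma\phi_-(x)}\le M\Big(\frac xy\Big)^{1/M}.
\end{equation}
\end{theorem}

Next we look for conditions that involve only the values of the coefficients. Let $\cK\subset[\nu,\nu^{-1}]\times[-K,K]^3$ be a compact set of quadruples $(a,b,\hat b,c)$. A model is of \emph{type $(\cK,t)$} if $(a^\circ_{dd},b^\circ_d,\hat b^\circ_d,c^\circ)$ is a $\cK$-valued function of $t$. \emph{Type $(\cK,x_d)$} is defined in the same way. For a probability measure $\pi$ on $\cK$, with mean $\langle\cdot\rangle$, let
\[
P_\pi(z)=\Big\langle\frac1a\Big\rangle\Big\langle c+\hat b+\frac{b\hat b}a\Big\rangle-\Big(z+1+\Big\langle\frac ba\Big\rangle\Big)\Big(z+\Big\langle\frac{\hat b}a\Big\rangle\Big).
\]
For a Dirac mass, $aP_\pi(z)=c-az^2-(a+b+\hat b)z$. In general, $P_\pi$ is the characteristic polynomial of a homogenized laminate. We attach to the two types the conditions
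\begin{align}
(\cK,t):&\quad P_\pi(\theta/p)>0\ \text{ for every Dirac mass }\pi\text{ on }\cK,\label{Kt}\\
(\cK,x_d):&\quad P_\pi(\theta/p)>0\ \text{ for every probability measure }\pi\text{ on }\cK.\label{Kx}
\end{align}

\begin{theorem}\label{T4}
Choose one of the two types, and define $\mathbf n$ with $\lambda=0$.

$(i)$ If the corresponding condition holds, there are $R,\gamma>0$, depending on $\cK$, with the following property. If at each point some model of this type is $(R,\gamma)$-close, then \eqref{main} is well posed for all $\lambda\ge0$, and \eqref{est} holds with $N=N(\cK)$.

$(ii)$ If the condition fails, there is an operator with $a_0=1$ and $a_{ij}=a_{dd}\delta_{ij}$ that satisfies Assumption \ref{A} with $\gamma_0=0$, for which $\mathbf n$ is itself a model of this type, and for which \eqref{main} with $\lambda=0$ is not well posed.
\end{theorem}

\begin{corollary}\label{C}
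Let $\cK=\{a(1,n_b,n_{\hat b},n_c):\nu\le a\le\nu^{-1}\}$, which corresponds to \eqref{ratio}. Put
\[
\kappa=n_c+(1+n_b)n_{\hat b},\qquad\Theta=\tfrac14(\nu+\nu^{-1})^2 .
\]
Then \eqref{Kt} means $\alpha p<\theta<\beta p$. The optimal condition \eqref{Kx} for $a_{dd}$ measurable in $x_d$ is
\[
(\theta/p+1+n_b)(\theta/p+n_{\hat b})<\min\{\kappa,\Theta\kappa\}.
\]
This is $\alpha p<\theta<\beta p$ if $\kappa\ge0$, and it is strictly more restrictive if $\kappa<0$ and $\nu<1$.
\end{corollary}

For instance, let $n_b=n_{\hat b}=0$, $n_c=-1/8$, and $\nu=1/3$. Then $\alpha<\beta$ are real, but no $\theta$ satisfies \eqref{Kx}.

\begin{remark}
These results contain \cite[Theorem 2.6]{DR1}, after reflecting the coefficients about $t=T$ if they are given only for $t<T$. Part $(i)$ of that theorem follows from Theorem \ref{T1} $(ii)$. Part $(ii)$ follows from Theorem \ref{T4} for the type $(\cK,t)$ with $\cK$ as in Corollary \ref{C}, because $\bB_R(x)$ is a Euclidean ball $B_{\rho_0y_d}(y)$ with $\rho_0=\tanh R$. Even in this case we need less. We impose no oscillation condition on $c_0$, none on $b,\hat b,c$ at small scales, and none on $(a_{ij})_{i,j<d}$ at large scales. For models depending on both $t$ and $x_d$ our criterion is the barrier itself; we do not claim an algebraic formula.
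\end{remark}

\subsection{Elliptic equations}
Here the coefficients do not depend on $t$, $a_0=1$, and $\sL_e=\sL-\partial_t$.

\begin{theorem}\label{T5}
Let $p\in(1,\infty)$. There is $\gamma_0=\gamma_0(d,p,\nu)>0$ such that the following holds for all $\theta$ under Assumption \ref{A} $(\rho_0,\gamma_0)$. If $\lambda>\Lambda(p,\theta)$, then for all $x_d^{-1}F,f\in L_{p,\theta}$ the equation
\[
\sL_eu+\lambda c_0u=D_iF_i+f\quad\text{in }\bR^d_+
\]
has a unique solution $u\in H^1_{p,\theta}$. It satisfies \eqref{est} in the norm of $L_{p,\theta}$, with $N$ as in Theorem \ref{T1} $(ii)$. Unique solvability fails for $\lambda=\Lambda(p,\theta)$.
\end{theorem}

Below the threshold the elliptic equation can be solvable again; see \cite[Theorem 2.14 $(iii)$]{DR1}.

\section{A priori estimates}\label{S3}

No regularity of the coefficients is used in this section or the next.

Let $X_i=x_dD_i$ and $dm=x_d^{-1}dx$, and let $\|\cdot\|_r$ be the norm in $L_r=L_r(\bR^d_+,m)$. The $X_i$ are skew-symmetric with respect to $m$. Put
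\[
w=x_d^\sigma u,\qquad G=x_d^{\sigma-1}F,\qquad g=x_d^\sigma f+(1-\sigma)G_d .
\]
Then $\|u\|_{L_{p,\theta}}=\|w\|_p$, and \eqref{main} becomes $\cP_\lambda w=X_iG_i+g$. Here $\cP_\lambda=\cP+\lambda c_0$ and
\begin{equation}\label{P}
\cP w=a_0w_t-X_i(a_{ij}X_jw-\hat\nb_iw)+\nb_iX_iw+\nc w,
\end{equation}
with
\begin{equation}\label{coef}
\hat\nb_i=\hat b_i+\sigma a_{id},\quad \nb_i=b_i+(1+\sigma)a_{di},\quad \nc=c-\sigma^2a_{dd}-\sigma(a_{dd}+b_d+\hat b_d).
\end{equation}
Let $\cP^*$ be the adjoint with respect to $dm\,dt$. With $\nh=x_d^\sigma h$ and $\nk=x_d^{1-\sigma}k$, a $\delta$-barrier pair for the operator $\cP$ is given by
\begin{equation}\label{pair}
\cP\nh\ge\delta\nk^{p'-1},\qquad\cP^*\nk\ge\delta\nh^{p-1}.
\end{equation}

From now on, $\cP$ is any operator of the form \eqref{P} with $|\nb_i|,|\hat\nb_i|,|\nc|\le K'$, and constants may depend on $d,\nu,K,K'$. This class is preserved by
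\begin{itemize}
\item[(a)] time shifts and the hyperbolic isometries $x\mapsto(y',0)+y_dx$, which multiply $m$ by a constant;
\item[(b)] taking the adjoint and reversing time;
\item[(c)] conjugation by $e^{\phi(x)}$ with $X\phi$ bounded.
\end{itemize}
In (c) the bound $K'$ may increase.

By Lions' theorem, the Cauchy problem for $\cP w=X_iG_i+g$ has a unique \emph{energy solution}, and
\begin{equation}\label{energy}
\sup_{[s,t]}\|w\|_2^2+\int_s^t\|Xw\|_2^2\le Ne^{N(t-s)}\Big(\|w(s)\|_2^2+\int_s^t\big(\|G\|_2^2+\|g\|_2^2\big)\Big).
\end{equation}
By (c), the same is true with $m$ replaced by $e^{2\phi}m$. The solutions obtained for two weights agree, by uniqueness for the minimum of the weights. From \eqref{ball} we have $m(\bB_R(o))\le Ne^{dR}$. Hence the measure
\[
dm_o=e^{-2d\dist(x,o)}dm
\]
is finite, $m_o(\bB_R(o)^c)\le Ne^{-dR}$, and bounded data are allowed.

Let $U(t,s)\varphi$ be the value at time $t$ of the solution of $\cP w=0$ with $w(s)=\varphi$. Testing with the negative part of $w$ shows that $U(t,s)$ preserves positivity. Its adjoint with respect to $a_0m$, denoted by $U^*(t,s)$, solves the backward problem for $\cP^*$. The Green operator
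\[
\cG g(t)=\int_{-\infty}^tU(t,s)\big(g(s)/a_0\big)\,ds
\]
is extended to all $g\ge0$ by monotone convergence. Its adjoint $\cG^*$ with respect to $dm\,dt$ is the Green operator of $\cP^*$. We write $U_\lambda,\cG_\lambda$ for the operators belonging to $\cP_\lambda$.

We use two classical local estimates. Let $Q^r(t,x)=(t-r,t)\times\bB_r(x)$, and take averages with respect to $dm\,dt$. There is $\varepsilon>0$ such that weak solutions of $\cP w=X_iG_i+g$ in $Q^2=Q^2(t,x)$ satisfy
\begin{equation}\label{local}
\|w\|_{C^\varepsilon(Q^1)}+\Big(\fint_{Q^1}|Xw|^{2+\varepsilon}\Big)^{\frac1{2+\varepsilon}}\le N\fint_{Q^2}|w|+N\sup_{Q^2}(|G|+|g|).
\end{equation}
The H\"older norm refers to the hyperbolic distance in $x$. Nonnegative supersolutions in $\Omega_\infty$ satisfy
\begin{equation}\label{harnack}
\fint_{Q^1(t-2,x)}w\le N\operatorname*{ess\,inf}_{Q^1(t,x)}w .
\end{equation}
Indeed, (a) reduces to $x=o$, and the substitution $y_d=\int_0^{x_d}a_0$ reduces to $a_0=1$. These are then the De Giorgi--Nash--Moser estimates \cite{LSU,Tr} and the higher integrability of the gradient \cite{GS}. By monotone approximation and \eqref{local}, if $g\ge0$ is locally bounded and $\cG g$ is locally integrable, then $\cG g$ is a locally bounded weak solution of $\cP w=g$ and satisfies \eqref{local}.

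\begin{lemma}\label{L31}
Let $s<t$.

$(i)$ If $1\le r\le\infty$ and $\phi$ is bounded with $|X\phi|\le1$, then $\|e^\phi U(t,s)e^{-\phi}\|_{r\to r}\le Ne^{N(t-s)}$.

$(ii)$ Let $v=U(\cdot,s)1$, extended by $1$ to times before $s$. Then
\[
\fint_{Q^1(t,x)}(v+|Xv|)^{2+\varepsilon}\le Ne^{N(t-s)},\qquad v(t,\cdot)\ge\tfrac12\ \text{ if }t-s\le1/N .
\]

$(iii)$ If $\lambda\ge\lambda'$, then, as positive operators,
\[
e^{-K^2(\lambda-\lambda')(t-s)}U_{\lambda'}(t,s)\le U_\lambda(t,s)\le e^{-K^{-2}(\lambda-\lambda')(t-s)}U_{\lambda'}(t,s).
\]

$(iv)$ If $\nh\ge0$ is locally bounded, $X\nh\in L_{2,\mathrm{loc}}$, and $\cP\nh\ge g\ge0$, then $\cG g\le\nh$.
\end{lemma}

\begin{proof}
The function $z=v-1$ solves $\cP z=-(X_i\hat\nb_i+\nc)1_{(s,\infty)}$ in $\Omega_\infty$. By \eqref{energy} for $m_o$ and by (a), its average on every $Q^2(t,x)$ is at most $Ne^{N(t-s)}$ in absolute value. Now \eqref{local} gives $(ii)$ and the bound $v(t,\cdot)\le Ne^{N(t-s)}$. By positivity, this is $(i)$ for $r=\infty$ and $\phi=0$. Duality gives $r=1$, interpolation gives all $r$, and (c) gives all $\phi$. Part $(iii)$ follows from the maximum principle and $K^{-2}\le c_0/a_0\le K^2$.

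In $(iv)$ we may assume that $g$ is bounded and has compact support. Let $z=(\cG g-\nh)_+$, so that $0\le z\le\cG g$. Using Steklov averages, test with $\zeta^2z$, where $\zeta(x)$ has compact support, $0\le\zeta\le1$, and $|X\zeta|\le1$. We obtain $\|\zeta z(t)\|_2^2\le N\int_{-\infty}^t\|z\|_2^2$. Let $\zeta\uparrow1$. Since $z$ vanishes for very negative times, Gronwall's inequality gives $z=0$.
\end{proof}

We call $\cP$ \emph{$r$-stable}, with constant $M$, if
\[
\|U(t,s)\|_{r\to r}\le Me^{-(t-s)/M}\quad\text{for all }s<t .
\]
By Lemma \ref{L31} $(i)$, this holds with $M=M(\tau)$ as soon as $\sup_s\|U(s+\tau,s)\|_{r\to r}\le1/2$ for some $\tau\ge1$.

\begin{lemma}\label{L32}
Let either $q,r\in(1,\infty)$ and $[\omega]_{A_q}\le K_0$, or $q=r=\infty$ and $\omega=1$.

$(i)$ If $\|U(t,s)\|_{r\to r}\le Me^{-\eta(t-s)}$ with $\eta>0$, then the norm of $\cG$ on $L_q(\bR,\omega;L_r)$ is at most $N(q,K,K_0)M/\eta$.

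$(ii)$ If this norm is at most $N_0$, then $\cP$ is $r$-stable with $M=M(N_0,q,K_0)$.
\end{lemma}

\begin{proof}
In $(i)$, $\|\cG g(t)\|_r$ is at most $NM/\eta$ times the maximal function of $\|g(\cdot)\|_r$. The claim follows from Muckenhoupt's theorem.

For $(ii)$, assume $N_0\ge1$ and let $\varphi\ge0$, $v=U(\cdot,s)\varphi$, and
\[
\eta=(2KN_0)^{-1},\qquad\chi(t)=e^{\eta(t-s)}\min\{t-s,1\}.
\]
On $(s,T)$ we have $\chi v=\cG(a_0\chi'v1_{(s,T)})$ and $\chi'=\eta\chi+e^{\eta(t-s)}1_{(s,s+1)}$. For finite $T$ all norms are finite by Lemma \ref{L31}, so the term $\eta\chi v$ can be absorbed:
\[
\|\chi v\|_{L_q((s,T),\omega;L_r)}\le N\omega((s,s+1))^{1/q}\|\varphi\|_r .
\]
Let $T\ge s+2$. Then $\|v(T)\|_r\le N\|v(t)\|_r$ for $T-1<t<T$, and the $A_q$ condition gives $\omega((s,s+1))\le K_0(T-s)^q\omega((T-1,T))$. Hence $\|v(T)\|_r\le N(T-s)e^{-\eta(T-s)}\|\varphi\|_r$.
\end{proof}

\begin{lemma}\label{L33}
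Let $1<p<\infty$. Then $\cP$ is $p$-stable if and only if it has a barrier pair \eqref{pair}. Each of the constants $M$ and $1/\delta$ can be bounded in terms of the other.
\end{lemma}

\begin{proof}
Given \eqref{pair}, Lemma \ref{L31} $(iv)$ yields $\cG(\nk^{p'-1})\le\nh/\delta$ and $\cG^*(\nh^{p-1})\le\nk/\delta$. For $g\ge0$, H\"older's inequality gives $(\cG g)^p\le\cG(g^p/\nk)\,(\cG\nk^{p'-1})^{p-1}$. Therefore
\[
\int(\cG g)^p\,dm\,dt\le\delta^{1-p}\int\frac{g^p}{\nk}\,\cG^*(\nh^{p-1})\,dm\,dt\le\delta^{-p}\int g^p\,dm\,dt,
\]
and Lemma \ref{L32} $(ii)$ applies.

Conversely, let $\cP$ be $p$-stable. Then $\cG$ and $\cG^*$ are bounded on $L_p(dm\,dt)$ and $L_{p'}(dm\,dt)$, respectively. Enumerate as $Q_j=Q^1(t_j,x_j)$ the cylinders with $t_j\in\mathbb Z$ and $x_j$ in a maximal $1$-separated set. Let $|Q_j|$ be their measures with respect to $dm\,dt$, and put
\[
[g]_r=\Big(\sum_j|Q_j|\sup_{Q_j}|g|^r\Big)^{1/r}.
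\]
The enlarged cylinders $(t_j-2,t_j+1)\times\bB_2(x_j)$ have bounded overlap. Each of them meets a bounded number of the $Q_i$, all of comparable measure. Thus \eqref{local} gives
\[
[\cG g]_p\le N\big(\|\cG g\|_{L_p(dm\,dt)}+[g]_p\big)\le N_1[g]_p ,
\]
and likewise $[\cG^*g]_{p'}\le N_1[g]_{p'}$. Take $\delta=1/(2N_1)$ and a function $g_0>0$ with $[g_0]_p<\infty$. Define
\[
\nh_0=0,\qquad\nk_n=\delta\,\cG^*(\nh_n^{p-1}),\qquad\nh_{n+1}=\cG(g_0+\delta\nk_n^{p'-1}).
\]
Both sequences increase. Since $(p-1)(p'-1)=1$,
\[
[\nk_n]_{p'}\le\tfrac12[\nh_n]_p^{p-1},\qquad[\nh_{n+1}]_p\le N_1[g_0]_p+2^{-p'}[\nh_n]_p .
\]
Hence the limits $\nh,\nk$ are locally bounded. They solve $\cP\nh=g_0+\delta\nk^{p'-1}$ and $\cP^*\nk=\delta\nh^{p-1}$. The function $\nh$ does not vanish identically on any cylinder, so it is positive by \eqref{harnack}. The same argument then applies to $\nk$.
\end{proof}

\begin{lemma}\label{L34}
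Let $\cP$ be given by \eqref{coef}. Then $\cP_\lambda$ is $p$-stable if and only if $\lambda>\Lambda(p,\theta)$, and $\Lambda(p,\theta)$ is finite. Moreover, the last assertion of Theorem \ref{T1} $(ii)$ and Theorem \ref{T1} $(iii)$ hold.
\end{lemma}

\begin{proof}
By Lemma \ref{L31} $(iii)$, the set of $\lambda$ for which $\cP_\lambda$ is $p$-stable is open and is preserved when $\lambda$ increases. By Lemma \ref{L33} it equals $(\Lambda(p,\theta),\infty)$. By Lemma \ref{L31} $(i)$ and $(iii)$ it contains a number $\lambda_1$ such that $\lambda_1$ and the stability constant depend only on $d,\sigma,\nu,K$.

To exclude $\Lambda=-\infty$, let $Q=Q^1(0,o)$ and $w=\cG_01_Q$. Then $w$ has a positive average on $Q$, and \eqref{harnack} gives $w\ge N^{-n}\fint_Qw$ on $Q^1(2n,o)$. For $\lambda<0$ and $t>0$ we have $\cG_\lambda1_Q\ge e^{|\lambda|t/K^2}w$. This function is not in $L_p(dm\,dt)$ when $|\lambda|$ is large.

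Finally, undo the substitution $w=x_d^\sigma u$. By the consistency of weighted energy solutions, we obtain one solution operator acting on all the spaces $L_{p,\theta}$. By the Stein--Weiss interpolation theorem, the logarithm of its norm is convex in $(1/p,\theta/p)$. It is also at most $N+N(t-s)$, locally uniformly in these parameters. Hence the set where it decreases linearly in $t-s$ is convex and open.
\end{proof}

\section{Equations with simple coefficients}\label{S4}

A model for $\cP$ is a collection $(a^\circ_{id},a^\circ_{di},\nb_i^\circ,\hat\nb_i^\circ,\nc^\circ)$ of functions of $(t,x_d)$ obeying the same bounds as the corresponding coefficients of $\cP$. Closeness is defined as before. Since \eqref{coef} is linear, a model that is close in the sense of Section \ref{S2} gives a model that is close for $\cP_\lambda$, with $\gamma$ multiplied by a constant.

Let $\cP^\circ$ be the operator \eqref{P} in dimension one with coefficients $a_0,a^\circ_{dd},\nb_d^\circ,\hat\nb_d^\circ,\nc^\circ$. Let $U^\circ$ and $\cG^\circ$ be its solution operators. An $M$-barrier is now a function $\nh=x_d^\sigma h$ with $0\le\nh\le M$ and $\cP^\circ\nh\ge1$. By (b), the statements below also apply to the adjoint operators.

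\begin{lemma}\label{L41}
Given $\tau,L,\eta>0$, there are $R,\gamma>0$ such that, if a model is $(R,\gamma)$-close at $(s,o)$, then
\[
\int_s^{s+\tau}\int_{\bB_L(o)}|U(t,s)1-U^\circ(t,s)1|^2\,dm\,dt\le\eta .
\]
\end{lemma}

\begin{proof}
Regard $v=U^\circ(\cdot,s)1$ as a function of $(t,x)$. Let $e$ be the sum of the absolute differences between the coefficients of the model and those of $\cP$. For $i<d$ we have $X_iv=0$ and $X_i(a^\circ_{id}X_dv-\hat\nb_i^\circ v)=0$. Therefore
\[
\cP v=X_iG_i+g,\qquad|G|+|g|\le Ne\,(v+|X_dv|).
\]
By Lemma \ref{L31} $(ii)$ and \eqref{ball}, the norm of $v+|X_dv|$ in $L_{2+\varepsilon}(dm_o\,dt)$ over $s<t<s+\tau$ is at most $N(\tau)$. Apply \eqref{energy} for $m_o$ to $U(\cdot,s)1-v$ and use H\"older's inequality. Since $e$ is bounded, for $R\ge\tau$ the integral in the statement is at most
\[
N(\tau,L)\Big(\int_s^{s+\tau}\!\!\int e\,dm_o\,dt\Big)^{\frac\varepsilon{2+\varepsilon}}\le N(\tau,L)\big(N(R)\gamma+e^{-dR}\big)^{\frac\varepsilon{2+\varepsilon}}.
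\]
Choose first $R$ and then $\gamma$.
\end{proof}

The next lemma passes from decay in $L_r$ to pointwise decay. It works because $m$ admits boxes whose measure grows only linearly when they are enlarged.

\begin{lemma}\label{L42}
Let $1\le r<\infty$, and let $\cP$ be $r$-stable with constant $M$. There are $\tau\ge2$ and $R,\gamma>0$, depending on $M$, such that $(U^\circ(s+\tau,s)1)(x_d)\le1/2$ for every model that is $(R,\gamma)$-close at $(s,x)$.
\end{lemma}

\begin{proof}
We may assume $x=o$. Let $N_1$ be the constant in Lemma \ref{L31} $(i)$, let $L=(N_1+1)\tau$, and put
\[
E'=\{|x'|<e^{L+2},\ |\log x_d|<2\},\quad E=\{|x'|<2e^{L+2},\ |\log x_d|<L+2\}.
\]
Then $m(E)\le NL\,m(E')$, and $\dist(E',E^c)\ge L$ by \eqref{ball}. Split $1=1_E+1_{E^c}$. Use stability for the first part. For the second, use Lemma \ref{L31} $(i)$ in $L_\infty$ with $\phi=-\min\{\dist(\cdot,E'),L\}$. For $s+\tau-2<t<s+\tau$ this gives
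\[
\fint_{E'}U(t,s)1\,dm\le NLMe^{-(\tau-2)/M}+N_1e^{-\tau}.
\]
Fix $\tau$ so that the right-hand side is small. By Lemma \ref{L41}, for suitable $R,\gamma$ the average of $U^\circ(\cdot,s)1$ over $(s+\tau-2,s+\tau)\times E'$ is also small. This is its average over the one-dimensional cylinder $Q^2(s+\tau,1)$, so \eqref{local} finishes the proof.
\end{proof}

\begin{lemma}\label{L43}
The following are equivalent, with constants that control each other:

$(i)$ $\cP^\circ$ has a barrier;

$(ii)$ $\cP^\circ$ is $\infty$-stable;

$(iii)$ $\cP^\circ$ and its time-reversed adjoint are both $\infty$-stable.

\noindent In this case $\nh=\cG^\circ1$ satisfies $\cP^\circ\nh=1$ and $1/N\le\nh\le N$.
\end{lemma}

\begin{proof}
If $(i)$ holds, then $\cG^\circ1\le M$ by Lemma \ref{L31} $(iv)$, and $(ii)$ follows from Lemma \ref{L32}. If $(ii)$ holds, then $\cG^\circ1$ is bounded, hence a barrier. It is bounded below by Lemma \ref{L31} $(ii)$. Furthermore, $(ii)$ says that the adjoint is $1$-stable. Lemma \ref{L42} with $d=r=1$, applied to the adjoint as its own model, shows that the adjoint is $\infty$-stable.
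\end{proof}

Suppose now that $(a,b,\hat b,c)=(a^\circ_{dd},b^\circ_d,\hat b^\circ_d,c^\circ)$ depends only on $x_d$. Use the variable $\ell=\log x_d$, and denote derivatives in $\ell$ by primes. With $J=aw'-\hat\nb^\circ_dw$ and $Y=(w,J)$, the stationary equation $\cP^\circ w=g$ becomes
\begin{equation}\label{sys}
Y'=\nA Y-(0,g),\qquad
\nA=\begin{pmatrix}\sigma+\hat b/a&1/a\\ c+\hat b+b\hat b/a&\ \sigma+1+b/a\end{pmatrix}.
\end{equation}
Note that $P_\pi(\sigma)=-\det\langle\nA\rangle$. If $w>0$, then $\xi=J/w$ satisfies
\begin{equation}\label{ric}
\xi'=\Phi_\nA(\xi)-g/w,\qquad(\log w)'=\Gamma_\nA(\xi),
\end{equation}
where
\[
\Phi_\nA(\xi)=\nA_{21}+(\nA_{22}-\nA_{11})\xi-\nA_{12}\xi^2,\qquad\Gamma_\nA(\xi)=\nA_{11}+\nA_{12}\xi .
\]
Conversely, every solution of $\xi'=\Phi_\nA(\xi)$ on $\bR$ gives a positive solution of $\cP^\circ w=0$. Since $\nA_{12}\ge\nu$, there is $\xi_1$ such that $\Phi_\nA(\xi)\le-\nu\xi^2/2$ for $|\xi|\ge\xi_1$. We use the following fact:
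\begin{equation}\label{fact}
\begin{gathered}
\text{if }\zeta'\le\Phi_\nA(\zeta)\text{ on }\bR,\text{ then }|\zeta|\le\xi_1,\text{ and there are}\\
\text{solutions }\xi_-\le\zeta\le\xi_+\text{ of }\xi'=\Phi_\nA(\xi)\text{ on }\bR .
\end{gathered}
\end{equation}
Indeed, a value of $\zeta$ outside $[-\xi_1,\xi_1]$ would force blow-up in one of the two directions. The solution with $\xi(-n)=\zeta(-n)$ stays in $[\zeta,\xi_1]$ for $\ell\ge-n$, and a subsequential limit as $n\to\infty$ gives $\xi_+$. Solving backward from $\ell=n$ gives $\xi_-$.

For $w_\pm=x_d^\sigma\phi_\pm$, condition \eqref{dich} reads
\begin{equation}\label{dich2}
\frac{w_+(s)}{w_+(\ell)}\le Me^{-(\ell-s)/M},\qquad\frac{w_-(\ell)}{w_-(s)}\le Me^{-(\ell-s)/M}\qquad(s<\ell).
\end{equation}

\begin{lemma}\label{L44}
Such a model has a barrier if and only if $\cP^\circ w=0$ has positive stationary solutions $w_\pm$ satisfying \eqref{dich2}. The constants control each other.
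\end{lemma}

\begin{proof}
If there is a barrier, then $\nh=\cG^\circ1$ is independent of $t$ and is bounded above and below. Let $\xi$ be its variable in \eqref{ric}, so that $\xi'=\Phi_\nA(\xi)-1/\nh$. By \eqref{fact}, $\xi$ is bounded. Hence for small $\eta>0$ both functions $\zeta=\xi\pm\eta$ satisfy $\zeta'\le\Phi_\nA(\zeta)$. So there are solutions $\xi_+\ge\xi+\eta$ and $\xi_-\le\xi-\eta$. The corresponding $w_\pm$ satisfy $\pm(\log(w_\pm/\nh))'\ge\nu\eta$, which gives \eqref{dich2}.

Conversely, let $w_\pm$ be given, with bounded variables $\xi_\pm$, and put $\Delta=\xi_+-\xi_-$. By \eqref{ric}, $|\Delta'|\le N|\Delta|$ and $(\log(w_+/w_-))'=\nA_{12}\Delta$. By \eqref{dich2}, the integral of $\nA_{12}\Delta$ over any interval of a suitable length $L(M)$ is at least $1$. Hence $\Delta\ge1/N$. The function
\[
\nh(\ell)=\int_{-\infty}^\ell\frac{w_-(\ell)}{w_-(s)}\,ds+\int_\ell^\infty\frac{w_+(\ell)}{w_+(s)}\,ds
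\]
satisfies $0\le\nh\le2M^2$. Differentiation shows that it solves \eqref{sys} with $g=\Delta$. Thus $N\nh$ is a barrier.
\end{proof}

\begin{lemma}\label{L45}
If \eqref{Kx} holds, then all models of type $(\cK,x_d)$ have $M$-barriers with a common $M$. If $P_\pi(\sigma)\le0$ for some $\pi$, then some model of this type has no barrier. When $\pi$ is a Dirac mass, this model can be taken constant.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the convex hull of the matrices in \eqref{sys} with $(a,b,\hat b,c)\in\cK$. It is compact, and \eqref{Kx} says that $\det\nA<0$ on $\mathcal C$. Thus each $\nA\in\mathcal C$ has one negative and one positive eigenvalue. The eigenvectors have the form $(1,\xi)$, where $\xi$ is a zero of $\Phi_\nA$, and the eigenvalue is $\Gamma_\nA(\xi)$. So $\Phi_\nA$ has two zeros, with $\Gamma_\nA<0$ at the smaller one and $\Gamma_\nA>0$ at the larger one.

In particular $\max_{|\xi|\le\xi_1}\Phi_\nA>0$. Since $\Phi_\nA(\xi)$ is linear in $\nA$ and concave in $\xi$, the minimax theorem gives $\xi_0$ with $\Phi_\nA(\xi_0)>0$ for all $\nA\in\mathcal C$. This point lies between the two zeros of every $\Phi_\nA$.

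Fix $\xi\in[\xi_0,\xi_1]$. By what we have shown, the compact convex set
\[
\{(\Phi_\nA(\xi),\Gamma_\nA(\xi)):\nA\in\mathcal C\}
\]
misses the ray $\{0\}\times(-\infty,0]$. Separating them, we find $\psi\in\bR$ and $\tau\ge0$ with $\tau\Gamma_\nA(\xi)+\psi\Phi_\nA(\xi)>0$ on $\mathcal C$. By compactness we may increase $\tau$ slightly and then normalize $\tau=1$. The inequality persists for nearby $\xi$. A partition of unity therefore gives a continuous function $\psi$ on $[\xi_0,\xi_1]$ and $\eta>0$ with
\[
\Gamma_\nA(\xi)+\psi(\xi)\Phi_\nA(\xi)\ge\eta\qquad(\nA\in\mathcal C,\ \xi_0\le\xi\le\xi_1).
\]
Given a model, \eqref{fact} with $\zeta=\xi_0$ provides a solution $\xi_+$ with values in $[\xi_0,\xi_1]$. If $\Psi'=\psi$, then $(\log w_++\Psi(\xi_+))'\ge\eta$. As $\Psi$ is bounded, the first inequality in \eqref{dich2} follows. The second is obtained in the same way on $[-\xi_1,\xi_0]$, using the opposite ray. Lemma \ref{L44} now gives the first assertion.

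Next, suppose that $\bar\nA=\langle\nA\rangle$ has $\det\bar\nA\ge0$. By Carath\'eodory's theorem we may assume that $\pi$ has finite support. Let $k$ be a $1$-periodic $\cK$-valued step function with distribution $\pi$, and take the model $(a,b,\hat b,c)=k(\ell^2)$. Then $\nA(\cdot+n)\to\bar\nA$ weakly-$*$ as $n\to\infty$.

Suppose this model had a barrier. Then $w=\cG^\circ1$ would solve \eqref{sys} with $g=1$ and would be bounded above and below. By \eqref{fact}, $Y$ would be bounded, and hence Lipschitz. Consequently $\fint_0^n(\nA-\bar\nA)Y\,d\ell\to0$. Averaging \eqref{sys} over $(0,n)$ and passing to a subsequence, we get a vector $(\bar w,\bar J)$ with $\bar w>0$ and $\bar\nA(\bar w,\bar J)=(0,1)$. Then $\bar w\det\bar\nA=-\bar\nA_{12}<0$, a contradiction.
\end{proof}

\section{Equations with partially BMO coefficients}\label{S5}

In this section $\bL(T)=L_q((-\infty,T),\omega;L_p)$ with $[\omega]_{A_q}\le K_0$, and $\|\cdot\|$ is the norm of $\bL(\infty)$. For large $\mu$, the operator $\cP+\mu a_0$ is coercive. So for $G,g\in L_2(dm\,dt)$ the equation
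\[
(\cP+\mu a_0)w=X_iG_i+g\quad\text{in }\Omega_\infty
\]
has a unique solution $w=\cR_\mu(G,g)$ with $w,Xw\in L_2(dm\,dt)$. Uniqueness in this class also holds in every $\Omega_T$.

\begin{lemma}\label{L51}
There is $\gamma_0>0$, depending only on $d,p,q,\nu,K_0$ and the bounds for $a_0$, with the following property. Under Assumption \ref{A} $(\rho_0,\gamma_0)$ there are $\mu_0\ge1$ and $N$, depending also on $\rho_0$ and $K'$, such that for $\mu\ge\mu_0$ and $G,g\in L_2(dm\,dt)\cap\bL(\infty)$,
\begin{equation}\label{big}
\sqrt\mu\,\|w\|+\|Xw\|\le N\big(\|G\|+\mu^{-1/2}\|g\|\big),\qquad w=\cR_\mu(G,g).
\end{equation}
\end{lemma}

\begin{proof}
First let $q=p$. Take $\zeta\in C_c^\infty((1,4))$ with $\sum_{n\in\mathbb Z}\zeta(2^{-n}x_d)^2=1$. Take also $\chi\in C_c^\infty((1/2,8))$ with $0\le\chi\le1$ and $\chi=1$ on $(1,4)$. Extend $a_0$ by $1$ to $x_d\le0$, and put
\[
\tilde a_{ij}=\chi(x_d)x_d^2a_{ij}+(1-\chi(x_d))\delta_{ij}\quad\text{on }\bR^{d+1}.
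\]
Freezing $\chi$ and $x_d^2$ at the center of a cylinder of radius $\rho\le\rho_0/8$, we see that the partial oscillation of $\tilde a$ there is at most $N(d,\nu)(\gamma_0+\rho)$. So Lemma \ref{LA} applies if $\gamma_0$ is small. Let $w_0$ be the $L_2$ solution of
\[
a_0\partial_tw_0-D_i(\tilde a_{ij}D_jw_0)+\mu a_0w_0=D_i(\zeta x_dG_i)+\zeta g .
\]
On $1<x_d<4$ we have $D_i(x_dV_i)=X_iV_i+V_d$ for any vector field $V$. Therefore
\[
(\cP+\mu a_0)(\zeta w_0)=X_i(\zeta^2G_i+G'_i)+\zeta^2g+g',
\]
where $G',g'$ are supported in this strip, depend linearly on $(G,g)$, and satisfy
\[
|G'|\le N|w_0|,\qquad|g'|\le N(|w_0|+|Xw_0|+|G|).
\]
Repeat the construction in each strip $2^n<x_d<2^{n+2}$ by dilation, and let $S(G,g)$ be the sum of the functions corresponding to $\zeta w_0$. Then $S(G,g)$ solves the equation with data $(I+E)(G,g)$, where $E$ collects the error terms.

Give pairs $(G,g)$ the norm $\|G\|+\mu^{-1/2}\|g\|$. The strips have bounded overlap, so Lemma \ref{LA} shows that $S$ obeys \eqref{big} and that $E$ has norm at most $N\mu^{-1/2}$. By the energy estimate, the same holds with $L_2(dm\,dt)$ in place of $\bL(\infty)$. For large $\mu$ the series $S\sum_{j\ge0}(-E)^j(G,g)$ therefore converges in both spaces. Its sum is $\cR_\mu(G,g)$, which proves \eqref{big}.

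For $q\ne p$ we use extrapolation in the form of \cite[Theorem 2.5]{DK18}. There is $K_2=K_2(p,q,K_0)$ such that an inequality between the $L_p(\bR,\tilde\omega)$ norms of two functions, valid uniformly for $[\tilde\omega]_{A_p}\le K_2$, implies the same inequality in $L_q(\bR,\omega)$, up to a constant. Applied to the $L_p$ norms in $x$, this gives \eqref{big} for bounded data with compact support. The general case follows by truncation.
\end{proof}

We choose $\gamma_0$ so that Lemma \ref{L51} also applies to $\cP^*$ with $p',q',\omega^{1-q'}$.

\begin{prop}\label{P52}
Let Assumption \ref{A} $(\rho_0,\gamma_0)$ hold.

$(i)$ Suppose that $\cP_{\lambda_1}$ is $p$-stable with constant $M$. For $\lambda\ge\lambda_1$, any $T$, and $G,g\in\bL(T)$, the equation $\cP_\lambda w=X_iG_i+g$ in $\Omega_T$ has a unique solution with $w,Xw\in\bL(T)$. It satisfies \eqref{big} in $\bL(T)$ with $\mu=1+|\lambda|$ and $N=N(M,\lambda_1)$. If $G=0$, then $w=\cG_\lambda g$.

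$(ii)$ If this equation is well posed with constant $N_0$, then $\cP_\lambda$ is $p$-stable with a constant depending on $N_0$ and $\lambda$.
\end{prop}

\begin{proof}
Let $\mu=\mu_0+|\lambda|$ and $V=\mu a_0-\lambda c_0$. Then $\mu$ is comparable to $1+|\lambda|$, and $|V|\le N\mu$. Let $G,g$ be bounded with compact support. Let $w$ be the energy solution of $\cP_\lambda w=X_iG_i+g$ that vanishes for very negative times. By uniqueness of energy solutions,
\begin{gather}
w=w_1+\cG_\lambda(Vw_1),\qquad w_1=\cR_\mu(G,g),\label{id1}\\
w=\cR_\mu(G,\,g+Vw1_{t<T})\quad\text{in }\Omega_T,\quad T<\infty .\label{id2}
\end{gather}

$(i)$ By Lemma \ref{L31} $(iii)$, $\|U_\lambda(t,s)\|_{p\to p}\le Me^{-\mu(t-s)/N}$. So by Lemma \ref{L32}, the norm of $\cG_\lambda$ on $\bL(\infty)$ is at most $N/\mu$. Now \eqref{id1} gives $\|w\|\le N\|w_1\|$, and Lemma \ref{L51} gives the required bound for $\sqrt\mu\,\|w\|$. Applying Lemma \ref{L51} to \eqref{id2} and letting $T\to\infty$ gives the bound for $\|Xw\|$. Existence in $\Omega_T$ follows by extending the data by zero and by density.

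For uniqueness, let $w,Xw\in\bL(T)$ and $\cP_\lambda w=0$, and let $\psi\in C_c^\infty(\Omega_T)$. The adjoint operator is $p'$-stable. By the existence part, $v=\cG_\lambda^*\psi$ and $Xv$ belong to $L_{q'}(\bR,\omega^{1-q'};L_{p'})$. Also, $v$ vanishes after the last time in the support of $\psi$.

Extend $w$ by zero past $T$, and mollify both functions in $t$ with the same even kernel. Use the mollified $v$ as a test function for $w$, and the mollified $w$ as a test function for $v$. This is allowed by density. The terms containing time derivatives coincide, since $a_0$ does not depend on $t$. Subtracting and removing the mollification gives $\int w\psi\,dm\,dt=0$. Thus $w=0$.

$(ii)$ Take $G=0$, so that $w=\cG_\lambda g$. By Lemma \ref{L31} $(i)$, $w\in\bL(T)$ for finite $T$. By \eqref{id2} and Lemma \ref{L51}, also $Xw\in\bL(T)$. So $w$ is the solution provided by well-posedness, and $\|\cG_\lambda g\|\le N_0\|g\|$. By monotone convergence this holds for all $g\ge0$, and Lemma \ref{L32} $(ii)$ applies.
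\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{P52}, \eqref{main} is well posed exactly when $\cP_\lambda$ is $p$-stable. Lemmas \ref{L33} and \ref{L34} then give $(i)$ and $(iii)$. Together with the estimate in Proposition \ref{P52} $(i)$, they also give $(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
$(i)$ By Lemma \ref{L43}, the models in question and their adjoints are $\infty$-stable with a common constant $M_1$. Fix $(s,x)$. By (a) we may assume $x=o$. Use the model that is close at this point. By \eqref{local} and Lemma \ref{L41} with $L=2$,
\[
(U_\lambda(s+\tau,s)1)(o)\le N\fint_{Q^2(s+\tau,o)}U_\lambda(\cdot,s)1\le NM_1e^{-(\tau-2)/M_1}+N\sqrt\eta .
\]
Choose $\tau$, then $\eta$, and then $R,\gamma$, so that the right-hand side is at most $1/(2K^2)$. The same argument, with the model that is close at $(s+\tau,x)$, bounds $U^*_\lambda(s+\tau,s)1$.

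Hence $U_\lambda(s+\tau,s)$ has norm at most $1/2$ on $L_\infty$ and on $L_1$. By interpolation the same is true on $L_p$. So $\cP_\lambda$ is $p$-stable, and Lemma \ref{L34} and Proposition \ref{P52} apply.

$(ii)$ By Proposition \ref{P52} $(ii)$, $\cP_\lambda$ is $p$-stable. Lemma \ref{L42} gives $U^\circ(s+\tau,s)1\le1/2$ everywhere, for all $s$. So the model is $\infty$-stable, and it has a barrier by Lemma \ref{L43}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The first assertion is Theorem \ref{T2}, because $\mathbf n^\circ=\mathbf n$ is $(R,0)$-close everywhere for every $R$. In case $(i)$ we have $U^\circ(t,s)1=\exp(-\int_s^t\nc^\circ)$, where $\nc^\circ$ is the integrand in the statement. So the condition expresses $\infty$-stability, and Lemma \ref{L43} applies. Case $(ii)$ is Lemma \ref{L44}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
For a model of type $(\cK,t)$, \eqref{Kt} and compactness give $\cP^\circ1=\nc^\circ\ge\eta>0$. So the constant $1/\eta$ is a barrier. For the type $(\cK,x_d)$, uniform barriers are provided by Lemma \ref{L45}. Thus $(i)$ follows from Theorem \ref{T2} $(i)$. For $(ii)$, take the model without a barrier from Lemma \ref{L45}. Put $a_{ij}=a\delta_{ij}$ and $b_i=\hat b_i=0$ for $i<d$, and apply Theorem \ref{T3}.
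\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Here $P_\pi(z)=\kappa\langle a\rangle\langle1/a\rangle-(z+1+n_b)(z+n_{\hat b})$. For a Dirac mass this equals $-(z-\alpha)(z-\beta)$. By the Cauchy--Schwarz and Kantorovich inequalities, $1\le\langle a\rangle\langle1/a\rangle\le\Theta$. The lower bound is attained by Dirac masses, and the upper bound by equal masses at $\nu$ and $\nu^{-1}$.
\end{proof}

\section{Elliptic equations}\label{S6}

\begin{proof}[Proof of Theorem \ref{T5}]
Take $\gamma_0$ from Section \ref{S5} with $q=p$, $\omega=1$, and $a_0=1$. Let $\cP_{\lambda_1}$ be $p$-stable with constant $M$, let $\lambda\ge\lambda_1$, and put $\eta=1/(2M)$. Then $\cP_{\lambda_1}-\eta$ is also $p$-stable. For $w=w(x)$,
\[
(\cP_\lambda-\eta)(e^{\eta t}w)=e^{\eta t}\cP_\lambda w .
\]
Apply Proposition \ref{P52} to $\cP_\lambda-\eta$ in $\Omega_0$ with data $e^{\eta t}(G(x),g(x))$, and call the solution $W$. For $\tau<0$ the function $e^{-\eta\tau}W(t+\tau,x)$ solves the same problem. By uniqueness, $W=e^{\eta t}w(x)$. This gives existence, uniqueness, and the estimate for the elliptic equation. When $G=0$, the solution is $w=\int_0^\infty U_\lambda(t,0)g\,dt$.

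Now let $\lambda=\Lambda(p,\theta)$. The operators $U_\lambda(t,0)$ form a positive semigroup on $L_p$. It is strongly continuous by interpolation between $L_2$ and $L_1$ or $L_\infty$. By Lemmas \ref{L31} $(iii)$ and \ref{L34}, its growth bound is $0$.

For positive $C_0$-semigroups on $L_p$, the growth bound equals the spectral bound of the generator \cite{We}, and a finite spectral bound belongs to the spectrum. Hence the resolvent
\[
\mathsf R_\mu=\int_0^\infty e^{-\mu t}U_\lambda(t,0)\,dt
\]
has norm at least $1/\mu$ for $\mu>0$. By the first part, applied to $\cP_\lambda+\mu$, the function $w=\mathsf R_\mu g$ satisfies $w,Xw\in L_p$ and $\cP_\lambda w=g-\mu w$. If the elliptic equation were uniquely solvable, the closed graph theorem would give $\|w\|_p\le N\|g-\mu w\|_p$. Then $\mathsf R_\mu$ would stay bounded as $\mu\downarrow0$, a contradiction.
\end{proof}

\appendix
\section{A weighted estimate for nondegenerate equations}

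Let $Q_\rho=(t_0-\rho^2,t_0+\rho^2)\times B_\rho(x_0)\subset\bR^{d+1}$, with Lebesgue measure. Suppose that $a_{ij}$ and $a_0(x_d)$ satisfy \eqref{ell} and \eqref{bd} on $\bR^{d+1}$. We say that they have \emph{oscillation at most $\gamma_1$ below $R_0$} if $\fint_{Q_\rho}|a_{ij}-[a_{ij}]|\le\gamma_1$ whenever $\rho\le R_0$, with matrices $[a_{ij}]$ as in Assumption \ref{A}. Consider the equation
\begin{equation}\label{whole}
Pw+\mu a_0w=D_iG_i+g\ \text{ in }\bR^{d+1},\qquad Pw:=a_0w_t-D_i(a_{ij}D_jw),
\end{equation}
and put $W=\sqrt\mu\,|w|+|Dw|$ and $\mathbf g=|G|+\mu^{-1/2}|g|$.

\begin{lemma}\label{LA}
Let $1<p<\infty$ and $[\omega]_{A_p}\le K_2$. There is $\gamma_1=\gamma_1(d,p,\nu,K,K_2)>0$ with the following property. If the oscillation is at most $\gamma_1$ below $R_0$, there are $\mu_0,N$, depending also on $R_0$, such that for $\mu\ge\mu_0$ and $\mathbf g\in L_2\cap L_p(\omega)$ the $L_2$ solution of \eqref{whole} satisfies $\|W\|_{L_p(\omega)}\le N\|\mathbf g\|_{L_p(\omega)}$. Here $L_p(\omega)=L_p(\bR^{d+1},\omega(t)\,dx\,dt)$.
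\end{lemma}

We derive this from two published results.

(DK) \cite{DK11}. Let $a_0=1$ and $1<r<\infty$. There is $\gamma_1(d,r,\nu)>0$ such that, if the oscillation is at most $\gamma_1$ below $R_0$ and $\mu\ge\mu_0(d,r,\nu,R_0)$, then for $G,g\in L_r$ equation \eqref{whole} has a unique solution with $w,Dw\in L_r$. Moreover, $\|W\|_{L_r}\le N(d,r,\nu,R_0)\|\mathbf g\|_{L_r}$.

(AM) \cite[Theorem 3.1 and Section 5]{AM}, extending \cite{Sh}. There are $1<r_0<p<r_1<\infty$, depending only on $p$ and $K_2$, with the following property. Let $W\in L_p(\omega)$ and $\mathbf g$ be nonnegative. Suppose that on each $Q_\rho$ one has $W\le W_1+W_2$, where $W_1,W_2\ge0$ and
\[
\fint_{Q_\rho}W_1^{r_0}\le N_0\fint_{Q_{4\rho}}\mathbf g^{r_0},\qquad
\Big(\fint_{Q_\rho}W_2^{r_1}\Big)^{1/r_1}\le N_0\Big(\fint_{Q_{4\rho}}(W+\mathbf g)^{r_0}\Big)^{1/r_0}.
\]
Then $\|W\|_{L_p(\omega)}\le N(d,p,K_2,N_0)\|\mathbf g\|_{L_p(\omega)}$. The exponents are chosen so that $\omega\in A_{p/r_0}\cap RH_{s'}$ for some $s<r_1/p$.

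\begin{proof}[Proof of Lemma \ref{LA}]
Substitute $y_d=\int_0^{x_d}a_0$ and divide by $a_0$. This multiplies the $a_{ij}$ by functions of $x_d$ and changes the oscillation by a bounded factor, so we may assume $a_0=1$. By truncation we may assume that $G,g$ are bounded with compact support. We may also replace $\omega$ by $\min\{\omega,n\}$, whose $A_p$ constant is at most $N(p,K_2)$.

Take $\gamma_1$ so that (DK) holds for $r_0$ and $r_1$. The method of continuity, starting from the heat equation in the intersection of the solution spaces, shows that the $L_2$ solution is also the $L_{r_0}$ and the $L_{r_1}$ solution. In particular $W\in L_p(\omega)$.

Fix $Q_\rho$ and write $w=w_1+v$, where $w_1$ is the solution with the data multiplied by $1_{Q_{4\rho}}$. Define $W_1$ and $W_2$ from $w_1$ and $v$ as $W$ is defined from $w$. By (DK), $\|W_1\|_{L_{r_0}}\le N\|\mathbf g\|_{L_{r_0}(Q_{4\rho})}$. Since $W_2\le W+W_1$, by (AM) it remains to show that
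\begin{equation}\label{RH}
\Big(\fint_{Q_\rho}W_2^{r_1}\Big)^{1/r_1}\le N\fint_{Q_{4\rho}}W_2 .
\end{equation}

We have $(P+\mu)v=0$ in $Q_{4\rho}$. If $\mu\rho^2\ge1$, put $z=v$. Otherwise put
\[
z=v-e^{-\mu(t-t_0)}\fint_{Q_{4\rho}}e^{\mu(t-t_0)}v .
\]
In both cases $(P+\mu)z=0$, $Dz=Dv$, and $\rho^{-1}\fint_{Q_{4\rho}}|z|\le N\fint_{Q_{4\rho}}W_2$. In the second case the last inequality is the parabolic Poincar\'e inequality for the solution $e^{\mu(t-t_0)}v$ of $Pu=0$. The functions $|z|$ and $|v|$ are subsolutions for $P$, so Moser's estimate gives
\begin{equation}\label{sup}
\sup_{Q_{2\rho}}\big(\rho^{-1}|z|+\sqrt\mu\,|v|\big)\le N\fint_{Q_{4\rho}}W_2 .
\end{equation}

Let $\rho\le s<s'\le2\rho$, and let $\zeta$ be a standard cutoff between $Q_s$ and $Q_{s'}$. For $L\ge1$ put $\mu'=L^2(s'-s)^{-2}$. Then
\[
(P+\mu+\mu')(\zeta z)=-D_i(a_{ij}zD_j\zeta)-a_{ij}D_i\zeta D_jz+(\zeta_t+\mu'\zeta)z .
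\]
By (DK) with the parameter $\mu+\mu'$,
\[
\|Dz\|_{L_{r_1}(Q_s)}\le\frac NL\|Dz\|_{L_{r_1}(Q_{s'})}+\frac{NL}{s'-s}\|z\|_{L_{r_1}(Q_{2\rho})}.
\]
Take $L=4N$, and iterate along the radii $s_j=2\rho-2^{-j}\rho$. We obtain
$\|Dz\|_{L_{r_1}(Q_\rho)}\le N\rho^{-1}\|z\|_{L_{r_1}(Q_{2\rho})}$. Together with \eqref{sup}, this is \eqref{RH}.
\end{proof}

\end{document}
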